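\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\V{\mathcal{V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A sharp threshold for blow-up in buoyancy-driven flows\\ with viscous heating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Boussinesq equations with viscous heating. At infinite Prandtl number they read
$$
\left\{
\begin{aligned}
&-\Delta u+\nabla\pi=\theta e_N,\qquad \dv u=0&&\quad\mbox{ in }\Omega,\\
&\theta_t+u\cdot\nabla\theta-\Delta\theta=2|Du|^2&&\quad\mbox{ in }\Omega,
\end{aligned}
\right.
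$$
where $\Omega\subset\R^N$, $N=2,3$, is an insulated container with Navier slip at the wall. We first show that solutions are global, for all data and in all containers of height at most $H$, if and only if $H\leq 1$. For every $H>1$ we construct a smooth container in which an open set of data blows up in finite time, and we find the rate. Then we keep the inertial terms and prove that above the same threshold shear-thickening fluids with exponent $p>3$ may have no global weak solution. Finally, we show that in $\R^3$ every nontrivial solution of the above system with nonnegative integrable temperature blows up.
\end{abstract}

\section{Introduction and the main results}

This paper is concerned with global existence and blow-up for the system
\begin{equation}\label{full}
\left\{
\begin{aligned}
&\sigma(u_t+u\cdot\nabla u)-\dv \mathbb S+\nabla\pi=\theta e_N,\qquad \dv u=0&&\quad\mbox{ in }\Omega,\\
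&\theta_t+u\cdot\nabla\theta-\Delta\theta=\Phi:=\mathbb S:Du&&\quad\mbox{ in }\Omega,
\end{aligned}
\right.
\end{equation}
which governs the velocity $u$, the pressure $\pi$ and the temperature $\theta$ of a fluid driven by buoyancy and heated by its own friction. Here $N\in\{2,3\}$, $Du$ is the symmetric part of $\nabla u$, $\sigma\geq0$ is the inverse Prandtl number and
$$
\mathbb S=\big(2+\mu|Du|^{p-2}\big)Du,\qquad \mu\geq 0.
$$
The fluid is Newtonian if $\mu=0$. The set $\Omega$ is either $\R^3$ or a {\it container}, that is, a smooth bounded connected open subset of $\R^N$. On the wall of a container we impose
\begin{equation}\label{bc}
u\cdot n=0,\qquad (\mathbb Sn)_{\rm tan}+\alpha u=0,\qquad \partial_n\theta=0,
\end{equation}
with a friction coefficient $0\leq\alpha\leq\infty$. The value $\alpha=\infty$ means $u=0$. If $\alpha=0$ we require that no nonzero rigid motion be tangent to $\partial\Omega$.

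The {\it height} of a container is $\sup_\Omega x_N-\inf_\Omega x_N$. In the units used in \eqref{full} it equals the dissipation number, that is, the physical height times gravity times the expansion coefficient, divided by the specific heat.

If $\sigma=1$, $\mu=0$ and the flow is unidirectional, $u=w(x_1,\dots,x_{N-1},t)e_N$, with $\theta$ independent of $x_N$ and constant pressure, then \eqref{full} becomes
\begin{equation}\label{uni}
w_t-\Delta w=\theta,\qquad \theta_t-\Delta\theta=|\nabla w|^2.
\end{equation}
D\'iaz, Lazzo and Schmidt \cite{DLS} found steady states of \eqref{uni} which are infinite on the boundary of a ball. Ghergu, Giacomoni and Singh \cite{GGS} classified the global and the blow-up radial solutions of a $p$-Laplace version of the steady problem, and their study was continued in \cite{BGW,D,DK}. The question behind these reductions is whether the evolution problem \eqref{full} is globally solvable. D\'iaz, Rakotoson and Schmidt \cite{DRS1,DRS2} described it as unresolved and, for this reason, proposed a modified model.

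Kagei \cite{K} studied attractors for convection with viscous heating in a two-dimensional layer. Another line of work \cite{KRT,ABL} adds the adiabatic cooling term $-\theta u_N$ to the heat source, which restores the balance of total energy. With this term and the conditions \eqref{bc}, $\alpha<\infty$, Abbatiello, Bul\'i\v cek and Lear \cite{ABL} obtained global weak solutions for arbitrary data and all stresses with growth exponent $p>6/5$. For \eqref{full} itself, we know of no earlier blow-up result in a closed container, or in the whole space with finite total heat.

We begin with Newtonian fluids at infinite Prandtl number, $\sigma=\mu=0$. This is the usual regime of mantle convection, where viscous heating is significant \cite{HMW}. The system is then
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&-\Delta u+\nabla\pi=\theta e_N,\qquad \dv u=0&&\quad\mbox{ in }\Omega,\\
&\theta_t+u\cdot\nabla\theta-\Delta\theta=2|Du|^2&&\quad\mbox{ in }\Omega.
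\end{aligned}
\right.
\end{equation}
Its initial temperature $\theta_0\geq0$ is taken in the following space $X$:
\begin{itemize}
\item $X=C(\overline\Omega)$ if $\Omega$ is a container, and then \eqref{bc} is imposed;
\item $X=L^1(\R^3)\cap C_0(\R^3)$ if $\Omega=\R^3$, and then $u\to0$ at infinity.
\end{itemize}
There is a unique maximal solution on an interval $[0,T)$, and it is smooth for $t>0$ (see Appendix A). It is called {\it global} if $T=\infty$. Throughout, we denote the total heat by
$$
M(t)=\int_\Omega\theta(x,t)\,dx,\qquad\mbox{so that}\qquad M'=\int_\Omega\Phi\geq0 .
$$

Our first result says that a low container excludes blow-up, whatever its shape.

\begin{theorem}\label{thm1}
Assume $0\leq\alpha\leq\infty$ and let $\Omega$ be a container of height at most $1$. Then every solution of \eqref{sys} is global, and $M(t)\leq Ce^{Ct}M(0)$ with $C=C(\Omega,\alpha)$.
\end{theorem}

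For heights strictly below $1$ the main point is a weighted heat balance. Balances of this kind are classical, see Hewitt, McKenzie and Weiss \cite{HMW}. Our main result is that the number $1$ produced by this argument is the true threshold.

\begin{theorem}\label{thm2}
Assume $0\leq\alpha<\infty$ and $H>1$. There exist a container $\Omega$ of height less than $H$, a nonempty open set $\mathcal O\subset C(\overline\Omega)$ of positive functions and $C>0$ such that every solution of \eqref{sys} with $\theta_0\in\mathcal O$ has $T<\infty$. Moreover, for all $x\in\overline\Omega$ and $0\leq t<T$, each of the quantities
$$
M(t),\qquad \|\theta(t)\|_\infty,\qquad |u(x,t)|
$$
lies between $C^{-1}(T-t)^{-1}$ and $C(T-t)^{-1}$.
\end{theorem}

\begin{cor}
Assume $N\in\{2,3\}$ and $0\leq\alpha<\infty$. All solutions of \eqref{sys} in all containers of height at most $H$ are global if and only if $H\leq1$.
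\end{cor}

The container in Theorem \ref{thm2} is a thin vertical ring whose wall is corrugated along a short arc of the rising side. Almost all the heat is produced on this arc. The heated fluid rises, pulls more fluid through the corrugation and so produces more heat. Thin loops are a classical model of convection \cite{W}, and Bau and Torrance \cite{BT} studied the effect of viscous dissipation in them. We do not pass to a one-dimensional model. The estimates are made for the full equations, in one fixed container, up to the blow-up time.

Next we keep the inertial terms. Let $\V_p$ be the space of divergence free fields in $W^{1,p}(\Omega)$ which are tangent to $\partial\Omega$. For $\sigma,\mu>0$ and $p>3$, a {\it weak solution} of \eqref{full}--\eqref{bc} on $[0,T]$ is a pair
$$
u\in C([0,T];L^2)\cap L^p(0,T;\V_p),\qquad 0\leq\theta\in C([0,T];L^1),
$$
which satisfies, in the sense of distributions in time,
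\begin{align}
\sigma\frac d{dt}\int_\Omega u\cdot v&=\int_\Omega(\sigma u\otimes u-\mathbb S):Dv-\alpha\int_{\partial\Omega}u\cdot v+\int_\Omega\theta v_N,\label{weak1}\\
\frac d{dt}\int_\Omega\theta\varphi&=\int_\Omega\theta(u\cdot\nabla\varphi+\Delta\varphi)+\int_\Omega\varphi\Phi,\label{weak2}
\end{align}
for all $v\in\V_p$ and all $\varphi\in C^2(\overline\Omega)$ with $\partial_n\varphi=0$.

\begin{theorem}\label{thm3}
Assume $\sigma,\mu>0$, $p>3$, $0\leq\alpha<\infty$ and $H>1$. There exist a container $\Omega$ of height less than $H$, a nonempty relatively open cone $\mathcal C$ of nonnegative functions in $L^1(\Omega)$ and $C>0$ with the following property. If a weak solution of \eqref{full}--\eqref{bc} on $[0,T]$ satisfies
$$
\theta(0)\in\mathcal C\quad\mbox{ and }\quad M(0)\geq C+\|u(0)\|_2^{p-1},
$$
then $T\leq CM(0)^{-1/(p-1)}$. In particular, there are smooth data with the fluid at rest for which no global weak solution exists.
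\end{theorem}

Thus the adiabatic term cannot be dropped from the existence theory of \cite{ABL}. The number $1$ is again the threshold for the boundedness of the energy, see Remark \ref{rem}.

Finally, in the whole space neither a special geometry nor large data are needed.

\begin{theorem}\label{thm4}
Assume $\Omega=\R^3$ and $0\leq\theta_0\in X$, $\theta_0\not\equiv0$. Then the solution of \eqref{sys} has $T<\infty$, and $M(t)\to\infty$ as $t\to T$.
\end{theorem}

This is a phenomenon of Fujita type \cite{F}. The proof follows Kaplan's test function method \cite{Ka}, with a weight that travels with the fluid.

Two cases are not settled here: blow-up in a container with no-slip walls, and blow-up in a container for a Newtonian fluid at finite Prandtl number. Sections 2--5 prove the four theorems in turn. The standard facts which we use are collected in Appendix A.

\section{Proof of Theorem \ref{thm1}}

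In a container, the velocity in \eqref{sys} is determined by
\begin{equation}\label{form}
\A(u,v):=2\int_\Omega Du:Dv+\alpha\int_{\partial\Omega}u\cdot v=\int_\Omega\theta v_N\quad\mbox{ for all }v\in\V_2 .
\end{equation}
If $\alpha=\infty$, all fields vanish on $\partial\Omega$ and the boundary term is omitted. Korn's inequality gives $\|u\|_{H^1}^2\leq C\A(u,u)$.

\begin{lemma}\label{cont}
Let $\Omega$ be a container or $\R^3$. If $T<\infty$, then $M(t)\to\infty$ as $t\to T$.
\end{lemma}

\begin{proof}
Otherwise the nondecreasing function $M$ is bounded. By Theorem \ref{stokes}, Sobolev's inequality and interpolation,
$$
\frac12\frac d{dt}\|\theta\|_2^2+\|\nabla\theta\|_2^2\leq 2\|\theta\|_{9/5}\|\nabla u\|_{9/2}^2\leq C\|\theta\|_{9/5}^3\leq CM^{7/5}\|\theta\|_{H^1}^{8/5}.
$$
Since $8/5<2$, $\theta$ is bounded in $L^2$ on $[0,T)$. We now use three times the inequality $\|\theta(t)\|_q\leq\|\theta_0\|_q+\int_0^t\|\Phi\|_q$. First, $\nabla u$ is bounded in $L^6$, so $\theta$ is bounded in $L^3$. Then $\nabla u$ is bounded in $L^8$, so $\theta$ is bounded in $L^4$. Then $\nabla u$ is bounded in $L^\infty$, and so is $\theta$. This contradicts Theorem \ref{local}.
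\end{proof}

In the rest of this section $\Omega$ is a container and $\theta_0\not\equiv0$, so that $\theta>0$ for $t>0$. The next estimate is of the type used for parabolic equations with $L^1$ data \cite{BG}.

\begin{lemma}\label{grad}
If $0\leq t_0<t<T$ and $t-t_0\leq1$, then
$$
\int_{t_0}^t\|\nabla\theta\|_1\leq C(\Omega)(t-t_0)^{2/7}M(t).
$$
\end{lemma}

\begin{proof}
Fix $t$ and let $\phi=(\theta/M(t))^{2/5}$. On $(t_0,t)$ we have $\|\phi\|_{5/2}\leq1$. Since $\Phi\geq0$, the time derivative of $\int\phi^2$ is at least $\int|\nabla\phi|^2$. Hence $\int_{t_0}^t\|\phi\|_{H^1}^2\leq C$. Using $\|\phi\|_3\leq\|\phi\|_{5/2}^{5/7}\|\phi\|_6^{2/7}$ we find
$$
\|\nabla\theta\|_1\leq\tfrac52M(t)\|\phi\|_3^{3/2}\|\nabla\phi\|_2\leq CM(t)\|\phi\|_{H^1}^{10/7},
$$
and H\"older's inequality in time gives the result.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.} We may assume $\inf_\Omega x_N=0$, so that $0<x_N<1$ in $\Omega$.

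\medskip
\noindent{\it Step 1: The dissipation away from the bottom.} Let $\zeta=\zeta(x_N)$ be smooth, $0\leq\zeta\leq1$, and put $Z=\int_{x_N}^1\zeta$. Then
$$
\frac d{dt}\int_\Omega\theta Z=-\int_\Omega\zeta\theta u_N+\int_\Omega Z\Phi+\int_\Omega\zeta\partial_N\theta .
$$
For $t-t_0\leq 1$, Lemma \ref{grad} yields
\begin{equation}\label{bal}
\int_{t_0}^t\!\int_\Omega(\zeta\theta u_N-Z\Phi)\leq\Lambda:=M(t_0)+C(t-t_0)^{2/7}M(t).
\end{equation}
Taking $\zeta=1$, and $v=u$ in \eqref{form}, we obtain
\begin{equation}\label{away}
\int_{t_0}^t\mathcal E\leq\Lambda,\qquad\mbox{where}\quad\mathcal E=\int_\Omega x_N\Phi+\alpha\int_{\partial\Omega}|u|^2.
\end{equation}

\noindent{\it Step 2: The dissipation near the bottom.} By compactness and Sard's theorem there are $0<y_1<y_2\leq1/4$ such that $n_N<0$ on $\partial\Omega\cap\{x_N\leq y_2\}$ and $[y_1,y_2]$ consists of regular values of $x_N|_{\partial\Omega}$. An upward ray cannot leave $\Omega$ below the level $y_2$. Therefore, for $y\in[y_1,y_2]$, each component of $\Omega\cap\{x_N<y\}$ lies under a single component of the section $\Omega\cap\{x_N=y\}$. By the divergence theorem, $u_N$ has mean zero on every component of this section.

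Choose $\zeta$ with $\zeta(0)=1$, $\zeta(1)=0$ and ${\rm supp}\,\zeta'\subset(y_1,y_2)$. The above sections are images of one smooth open set under diffeomorphisms which depend smoothly on $y$. Applying Theorem \ref{bog} on each section, we obtain a {\it horizontal} field $b\in H^1_0(\Omega)$, supported in $\{x_N\geq y_1\}$, with
$$
\dv b=\zeta'u_N,\qquad\|b\|_{H^1}\leq C\|u\|_{H^1}.
$$
The vertical derivative of $b$ is controlled because, after the pull-back, the same linear operator acts on every section. We test \eqref{form} with $v=\zeta u-b$. Since $v_N=\zeta u_N$, and $Dv=\zeta Du$ below the level $y_1$,
$$
\int_\Omega\zeta\theta u_N\geq\int_\Omega\zeta\Phi-C\mathcal E^{1/2}\A(u,u)^{1/2}\geq\frac34\int_\Omega\Phi-C\mathcal E .
$$
Now $Z\leq1/4$, so \eqref{bal} and \eqref{away} give $M(t)-M(t_0)\leq C\Lambda$. Thus $M(t)\leq CM(t_0)$ whenever $t-t_0$ is less than a constant depending only on $\Omega$ and $\alpha$. Iteration gives the exponential bound, and Lemma \ref{cont} gives $T=\infty$. \hfill\qed

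\begin{remark}\label{rem}
Step 1 does not depend on the form of $\mathbb S$. Consider a classical solution of \eqref{full}--\eqref{bc} with $\theta>0$ in a container of height $H<1$, and let $E=\frac\sigma2\|u\|_2^2$. The weight $Z=H-x_N$ gives
$$
E(t)+(1-H)\big(M(t)-M(t_0)\big)\leq E(t_0)+\Lambda .
$$
Hence $E+M$ grows at most exponentially, for all $\sigma$, $\mu$ and $p$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

We first construct the containers, which also serve in Section 4. Fix $\ell$ with $1<2\ell<H$ and consider the vertical circle
$$
\gamma(s)=\ell\sin(s/\ell)\,e_1-\ell\cos(s/\ell)\,e_N,\qquad s\in\R/2\pi\ell\mathbb Z .
$$
Its tangent is $\tau=\gamma'$, its normal is $\nu=\gamma/\ell$ and its height function is $h=\gamma\cdot e_N$. Since $2\ell>1$, there is $f\in C_c^\infty(-\ell,\ell)$ with
$$
f\geq0,\qquad f'\geq-1,\qquad\max f>1 .
$$
This is the only place where $H>1$ is used. Fix $\beta>0$, an open interval $J'\subset(0,\pi\ell)$ on which $f(h)\geq1+4\beta$, a compact interval $J\subset J'$ and a smooth function $\zeta\not\equiv0$ supported in $J$.

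Let $\eta>0$. For a constant $g_0>0$ define
$$
g=g_0+\frac{f(h)}{h'}\ \mbox{ on }(0,\pi\ell),\qquad g=g_0\ \mbox{ elsewhere},\qquad \chi=gh'=g\tau_N .
$$
These functions are smooth. For $g_0=0$ the expression $g\chi'+\chi$ would equal $f(h)(f'(h)+1)\geq0$ on $(0,\pi\ell)$ and zero elsewhere. We can therefore fix $g_0>0$ so small that
\begin{equation}\label{chi}
g\chi'+\chi\geq-\eta\ \mbox{ everywhere},\qquad\chi\geq1+4\beta\ \mbox{ on }J'.
\end{equation}

Let $\delta>0$ be small, with $2\pi\ell/\delta$ an integer, and let $\eps$ be either $\delta^{1/4}$ or $\delta^{1/2}$. The constants in $C$, $O(\cdot)$ and $\asymp$ are independent of $\delta$, while $C_\delta$ may depend on $\delta$. Put
$$
g_\delta(s)=g(s)+\eps\zeta(s)\sin(s/\delta),\qquad r=g_\delta^{-1/(N-1)}.
$$
Let $\Sigma=(-1,1)$ if $N=2$ and $\Sigma=\{z_1^2+4z_2^2<1\}$ if $N=3$. The container $\Omega$ is the image of
$$
\Psi(s,z)=\gamma(s)+\delta r(s)\big(z_1\nu(s)+z_2e_2\big),\qquad z\in\Sigma,
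$$
where the term with $z_2$ is absent if $N=2$. For small $\delta$ it is smooth and has height less than $H$. We regard functions of $s$ as functions on $\Omega$, and note that $\nabla s=\tau+O(\delta)$. Set $\Omega'=\{s\in J'\}$.

The flux of $v\in\V_p$ through a cross-section does not depend on $s$. Hence neither does
\begin{equation}\label{flux}
a(v)=\frac1{|\Sigma|\,g_\delta(s)}\int_\Sigma v(\Psi(s,z))\cdot\tau(s)\,dz .
\end{equation}
The Jacobian of $\Psi$ is $\delta^{N-1}g_\delta^{-1}(1+\delta rz_1/\ell)$. Therefore the field
$$
V=\frac{g_\delta\,\partial_s\Psi}{1+\delta rz_1/\ell}=g_\delta\tau+\frac{\delta g_\delta r'}{1+\delta rz_1/\ell}(z_1\nu+z_2e_2)
$$
is divergence free and tangent to $\partial\Omega$, and $a(V)=1$. Direct differentiation gives
\begin{equation}\label{V}
|V-g\tau|\leq C\eps,\qquad
|\nabla V|+\delta|\nabla^2V|\leq
\begin{cases}C\eps/\delta&\mbox{if }s\in J,\\ C&\mbox{if }s\notin J.\end{cases}
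\end{equation}

We divide $\Omega$ into the cells $\Omega_j=\{j\delta<s<(j+1)\delta\}$ and write
$$
\|v\|_{(j)}=\|\nabla v\|_{L^p(\Omega_j)}+\delta^{-1}\|v\|_{L^p(\Omega_j)} .
$$
After dilation by $1/\delta$ and a rigid motion, the parametrization of three consecutive cells is $O(\eps)$-close, in every $C^k$ norm, to that of a straight cylinder with cross-section $r(j\delta)\Sigma$. The numbers $r(j\delta)$ stay in a compact subset of $(0,\infty)$. Thus local estimates on the dilated cells hold with uniform constants.

\begin{lemma}\label{korn}
Let $2\leq p<\infty$ and let $\delta$ be small. Let $v,w\in\V_p$ with $a(w)=0$. Then:
\begin{enumerate}
\item[(i)] $\|w\|_{(j)}\leq C\|Dw\|_{L^p(\Omega_j)}$ for all $j$.
\item[(ii)] For every Lipschitz function $\omega(s)$ there is $w^\omega\in\V_p$ such that $a(w^\omega)=0$, $w^\omega=\omega w$ on $\partial\Omega$ and
$$
\|w^\omega-\omega w\|_{(j)}\leq C\delta\|\omega'\|_{L^\infty(\Omega_j)}\|w\|_{(j)}\quad\mbox{ for all }j.
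$$
\item[(iii)] $\|Dv\|_p\geq C^{-1}|a(v)|\,(\eps/\delta)\,\delta^{(N-1)/p}$.
\end{enumerate}
In particular, no nonzero rigid motion is tangent to $\partial\Omega$.
\end{lemma}

\begin{proof}
(i) A rigid motion tangent to the lateral boundary $\Gamma$ of a straight cylinder $(0,1)\times r\Sigma$ is a translation along the axis $e$. For $N=3$ this is because $\Sigma$ is not a disc. By Korn's inequality and compactness, every field $\tilde w$ on the cylinder satisfies
$$
\|\tilde w\|_{W^{1,p}}\leq C\Big(\|D\tilde w\|_p+\|\tilde w\cdot n\|_{L^p(\Gamma)}+\Big|\int\tilde w\cdot e\Big|\Big).
$$
Apply this to the composition of $w$ with the parametrization of the cell. The last two terms are $O(\eps)\|\tilde w\|_{W^{1,p}}$, since $w\cdot n=0$ and $a(w)=0$. The change of variables in the first term produces an error of the same size. These errors are absorbed by the left-hand side.

(ii) We have $\int_{\Omega_j}w\cdot\nabla\omega=0$, because $\omega$ is constant on each end of $\Omega_j$ and $a(w)=0$. Theorem \ref{bog} gives $b_j\in W^{1,p}_0(\Omega_j)$ with $\dv b_j=w\cdot\nabla\omega$ and $\|b_j\|_{(j)}\leq C\|w\cdot\nabla\omega\|_{L^p(\Omega_j)}$. Take $w^\omega=\omega w-\sum_jb_j$.

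(iii) Assume $a(v)=1$. Multiply \eqref{flux} by $g_\delta$ and differentiate in $s$. Since $\partial_s\Psi=\tau+O(\eps)$ and $\tau\cdot(\nabla v)\tau=\tau\cdot(Dv)\tau$, we get
$$
|g_\delta'(s)|\leq C\int_\Sigma\big(|Dv|+\eps|\nabla v|+|v|\big)(\Psi(s,z))\,dz .
$$
Take $L^p$ norms in $s$, and estimate $v=V+(v-V)$ by \eqref{V} and (i). This gives
$$
(\eps/\delta)\,\delta^{(N-1)/p}\leq C\|Dv\|_p+C(1+\eps^2/\delta)\,\delta^{(N-1)/p}.
$$
The last term is absorbed, as $\eps\to0$ and $\delta/\eps\to0$.
\end{proof}

For the rest of this section $p=2$, $\eps=\delta^{1/4}$ and $\eta=\beta^2$. The next lemma is an estimate of Saint-Venant type, in the spirit of \cite{LS}. Here $|i-j|$ is the distance between cells along the ring.

\begin{lemma}\label{sv}
There is $\kappa>0$, independent of $\delta$, with the following property. Let $w\in\V_2$, $a(w)=0$, and assume
$$
|\A(w,v)|\leq\delta^{N/2}\sum_j\lambda_j\|v\|_{(j)}\quad\mbox{ for all }v\in\V_2\mbox{ with }a(v)=0.
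$$
Then $\|w\|_{(i)}^2\leq C\delta^N\sum_je^{-\kappa|i-j|}\lambda_j^2$ for all $i$.
\end{lemma}

\begin{proof}
Let $\omega(s)=\exp(-\kappa\,{\rm dist}(s,i\delta)/\delta)$ and $\omega_j=e^{-\kappa|i-j|}$, where $0<\kappa\leq1$. The boundary term in $\A(w,w^\omega)$ is nonnegative. By Lemma \ref{korn}(i)--(ii),
$$
(C^{-1}-C\kappa)\sum_j\omega_j\|w\|_{(j)}^2\leq\A(w,w^\omega)\leq C\delta^{N/2}\sum_j\omega_j\lambda_j\|w\|_{(j)} .
$$
Fix $\kappa$ small and use the Cauchy--Schwarz inequality.
\end{proof}

Let $U$ minimize $\A(v,v)$ among $v\in\V_2$ with $a(v)=1$, and let $R=\A(U,U)$. Then
\begin{equation}\label{EL}
\A(U,v)=R\,a(v)\quad\mbox{ for all }v\in\V_2 .
\end{equation}
The following lemma shows that $U$ dissipates almost only in $\Omega'$, and compares the true velocity with a multiple of $U$.

\begin{lemma}\label{rank}
We have $R\asymp\eps^2\delta^{N-3}$ and
\begin{equation}\label{U}
\|U-g\tau\|_\infty+\delta\|\nabla U\|_\infty\leq C\eps,\qquad 2\int_{\Omega'}|DU|^2\geq(1-C\eps^2)R .
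\end{equation}
If $\theta\in L^\infty(\Omega)$, the solution of \eqref{form} is $u=aU+w$, where
\begin{equation}\label{split}
a=\frac1R\int_\Omega\theta U_N,\qquad\|w\|_\infty+\delta\|\nabla w\|_\infty\leq C\delta^2\|\theta\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
The lower bound for $R$ is Lemma \ref{korn}(iii). The upper bound follows from $R\leq\A(V,V)\leq C\eps^2\delta^{N-3}+C\delta^{N-2}$ and $\delta=\eps^4$.

By \eqref{EL}, $a(u)$ equals the number $a$ in \eqref{split}. Thus $w=u-aU$ has zero flux, and $\A(w,v)=\int\theta v_N$ whenever $a(v)=0$. Lemma \ref{sv} applies with $\lambda_j=C\delta\|\theta\|_\infty$ and gives $\|w\|_{(i)}\leq C\delta^{1+N/2}\|\theta\|_\infty$. A test field which vanishes outside three consecutive cells has zero flux. So $w$ solves in these cells the Stokes system with force $\theta e_N$ and the slip condition. Theorem \ref{reg}, applied after dilation, yields \eqref{split}.

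Similarly, $\A(U-V,v)=-\A(V,v)$ whenever $a(v)=0$. The trace inequality bounds the integral of $|v|$ over the lateral boundary of $\Omega_j$ by $C\delta^{N/2}\|v\|_{(j)}$. By \eqref{V}, Lemma \ref{sv} applies to $U-V$ with $\lambda_j=C\eps/\delta$ for the cells meeting $\{s\in J\}$ and $\lambda_j=C$ for the others. In particular $\|U-V\|_{(i)}\leq C\delta^{N/2}\eps/\delta$ for all $i$. Theorem \ref{reg}, with force $\Delta V$ and boundary datum $-(2DV\,n)_{\rm tan}-\alpha V$, gives the first part of \eqref{U}.

A cell $\Omega_i$ not contained in $\Omega'$ is at least $1/(C\delta)$ cells away from $\{s\in J\}$. For such a cell Lemma \ref{sv} gives $\|U-V\|_{(i)}^2\leq C\delta^N$. Hence
$$
R-2\int_{\Omega'}|DU|^2=2\int_{\Omega\setminus\Omega'}|DU|^2+\alpha\int_{\partial\Omega}|U|^2\leq C\delta^{N-2}\leq C\eps^2R .\qedhere
$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2} completed.} Let $F=\int_\Omega\theta\chi$ and
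$$
\mathcal O=\Big\{\theta\in C(\overline\Omega):\ \theta>0,\quad F>\beta M,\quad\delta^{N-1}\|\theta\|_\infty<KM,\quad M>M_*\Big\}.
$$
We choose $K$ first, then $\delta$, and then $M_*$. By Lemma \ref{rank}, $2\delta^{N-1}\|DU\|_\infty^2\leq C_0R$ with $C_0$ independent of $\delta$. Fix a smooth positive function $\theta_*(s)$ which is so concentrated in $J'$ that it satisfies $F>\beta M$ for all small $\delta$. Its integral over $\Omega$ is comparable to $\delta^{N-1}$. Choose $K\geq2C_0$ so large that $\theta_*$ also satisfies the third condition for all small $\delta$. Then the open set $\mathcal O$ contains all large multiples of $\theta_*$.

Suppose $\theta(t)\in\mathcal O$. From now on the constants may depend on $K$. By Lemma \ref{rank} and $\chi=g\tau_N$,
$$
aR=F+O(\eps)M=(1+O(\eps))F\asymp M .
$$
Hence $a>0$ and $\delta^2\|\theta\|_\infty\leq C\delta^{3-N}aR\leq C\eps^2a$. Now \eqref{U} and \eqref{split} give
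\begin{equation}\label{plug}
u=a\big(g\tau+O(\eps)\big),\qquad\Phi=a^2\big(2|DU|^2+O(\eps R\delta^{1-N})\big).
\end{equation}
Since $|\Omega|\asymp\delta^{N-1}$ and $a^2R=(1+O(\eps))aF$, we deduce from \eqref{chi}, \eqref{U} and \eqref{plug} that
$$
M'=(1+O(\eps))aF,\qquad\delta^{N-1}\|\Phi\|_\infty\leq(C_0+C\eps)aF,\qquad\int_\Omega\chi\Phi\geq(1+4\beta-C\eps)aF .
$$
Using also $\eta=\beta^2$ and $M<F/\beta$, we find
$$
\int_\Omega\theta u\cdot\nabla\chi\geq a\int_\Omega\theta(-\chi-\eta-C\eps)\geq-(1+\beta+C\eps)aF .
$$
Two integrations by parts give $|\int\chi\Delta\theta|\leq C_\delta\|\theta\|_\infty\leq C_\delta M\leq C_\delta\,aF/M$. Adding the last three estimates,
$$
F'\geq\big(3\beta-C\eps-C_\delta/M_*\big)aF .
$$
We fix $\delta$ small and then $M_*$ large, so that $F'\geq\beta M'$ and $\delta^{N-1}\|\Phi\|_\infty\leq KM'$.

By the maximum principle, the quantities
$$
\min\theta,\qquad F-\beta M,\qquad KM-\delta^{N-1}\|\theta\|_\infty,\qquad M
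$$
are then nondecreasing as long as $\theta(t)\in\mathcal O$. A solution starting in $\mathcal O$ therefore stays there for all $t<T$, and it satisfies
$$
C_\delta^{-1}M^2\leq M'\leq C_\delta M^2 .
$$
This forces $T<\infty$. By Lemma \ref{cont}, $1/M(t)\to0$ as $t\to T$, so $M(t)$ is comparable to $(T-t)^{-1}$. The same holds for $\|\theta\|_\infty$ by the definition of $\mathcal O$, and for $|u(x,t)|$ by \eqref{plug}. \hfill\qed

\section{Proof of Theorem \ref{thm3}}

We use the containers of Section 3 with $\eps=\delta^{1/2}$. The number $\eta$ is fixed in Step 2 below and depends only on $p$ and $\beta$. We write $\iota$ for positive quantities which tend to zero with $\delta$, do not depend on the solution, and may change from line to line.

Let $U$ now minimize $\|Dv\|_p$ among $v\in\V_p$ with $a(v)=1$, and let $\varrho=\|DU\|_p$. By Lemma \ref{korn}(iii) and \eqref{V},
$$
\varrho\asymp\|DV\|_p\asymp(\eps/\delta)\,\delta^{(N-1)/p}.
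$$
For $v\in\V_p$ we set
$$
d(v)=\frac{\|Dv\|_p}{\varrho},\qquad A(v)=\frac{\int_\Omega v\cdot U}{\int_\Omega|U|^2}.
$$

\begin{lemma}\label{pl}
For all $v\in\V_p$ we have
\begin{equation}\label{pl1}
\|U-g\tau\|_\infty\leq\iota,\qquad|A(v)|\leq(1+\iota)d(v),\qquad\|v-A(v)g\tau\|_\infty\leq\iota\,d(v).
\end{equation}
Moreover, $\|DU\|_{L^p(\Omega\setminus\Omega')}\leq\iota\varrho$.
\end{lemma}

\begin{proof}
By minimality, $|a(v)|\leq d(v)$. Morrey's inequality on the cells and Lemma \ref{korn}(i) give
$$
\|v-a(v)V\|_\infty\leq C\delta^{1-N/p}\varrho\,d(v)\leq C\delta^{1/2-1/p}d(v).
$$
Thus $\|v-a(v)g\tau\|_\infty\leq\iota d(v)$. The choice $v=U$ gives the first estimate. It follows that $|A(v)-a(v)|\leq C\|v-a(v)U\|_\infty\leq\iota d(v)$, which proves \eqref{pl1}.

Each of the two components of $\{s\in J'\setminus J\}$ contains at least $1/(C\delta)$ cells. In each component choose a cell on which $\int|D(U-V)|^p\leq C\delta\varrho^p$. Let $\omega$ be affine on these two cells, equal to $1$ on the arc between them which contains $J$, and equal to $0$ on the other arc. The field $V+(U-V)^\omega$ competes with $U$. It equals $U$ on the first arc and $V$ on the second. By Lemma \ref{korn} and \eqref{V},
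$$
\varrho^p\leq\int_{\Omega'}|DU|^p+C\delta\varrho^p+C\delta^{N-1}.
$$
Since $\delta^{N-1}\leq\iota\varrho^p$, the last assertion follows.
\end{proof}

From $V\cdot n=0$ and \eqref{V} we get $\partial_n\chi=O(\eps)$. Modifying $\chi$ in a sufficiently thin collar of $\partial\Omega$, we obtain a smooth function $\tilde\chi$ with $\partial_n\tilde\chi=0$ and $\|\tilde\chi-\chi\|_{C^1}\leq\iota$. In this section
$$
F=\int_\Omega\theta\tilde\chi,\qquad\mathcal C=\{\theta\in L^1(\Omega):\ \theta\geq0,\ F>4\beta M\}.
$$
By \eqref{chi}, $\mathcal C$ is nonempty and contains smooth positive functions.

\medskip
\noindent{\bf Proof of Theorem \ref{thm3} completed.} Consider a weak solution as in the statement, with $M_0=M(0)$ large depending on $\delta$. Write $d=d(u)$, $A=A(u)$, $A_\pm=\max(\pm A,0)$, $p'=p/(p-1)$ and
$$
R=\mu\varrho^p,\quad I=\sigma\|U\|_2^2,\quad E=\frac\sigma2\|u\|_2^2,\quad G=\mu\int_{\Omega\setminus\Omega'}|Du|^p,\quad B=\Big(\frac MR\Big)^{\frac1{p-1}} .
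$$
Note that $\|u\|_{W^{1,p}}\leq C_\delta d$ by Lemma \ref{korn}. We divide the argument into four steps.

\medskip
\noindent{\it Step 1: Differential inequalities.} Taking $\varphi=1$ in \eqref{weak2} we find
\begin{equation}\label{i1}
Rd^p\leq M'\leq Rd^p+C_\delta d^2 .
\end{equation}
Since $p>3$, we have $\V_p\subset L^\infty$ and \eqref{weak1} gives $u_t\in L^{p'}(0,T;\V_p^*)$. So $u$ is an admissible test field, and by \eqref{pl1}
\begin{equation}\label{i2}
E'+Rd^p\leq\int_\Omega\theta u_N\leq AF+\iota dM .
\end{equation}
Next, the choice $v=U$ in \eqref{weak1} gives
\begin{equation}\label{i3}
F\leq IA'+Q+\iota M+C_\delta(d+d^2),\qquad Q:=\mu\int_\Omega|Du|^{p-1}|DU|\leq Rd^{p-1}.
\end{equation}
We apply H\"older's inequality to $Q$ on $\Omega'$ and on $\Omega\setminus\Omega'$ separately. By Lemma \ref{pl} and Young's inequality,
\begin{equation}\label{i4}
d\,Q\leq(Rd^p)^{1/p}(Rd^p-G)^{1/p'}+\iota Rd^p\leq(1+\iota)Rd^p-G/p' .
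\end{equation}
Finally, take $\varphi=\tilde\chi$ in \eqref{weak2}. Since $|u\cdot\nabla\tilde\chi-Ag\chi'|\leq\iota d$, we deduce from \eqref{chi} that
\begin{equation}\label{i5}
F'\geq(1+4\beta-\iota)Rd^p-A_+F-C(A_-M+G)-(2\eta+\iota)dM-C_\delta(d^2+M).
\end{equation}

\noindent{\it Step 2: The error terms.} By \eqref{i2}, $E'\leq Rd\,(CB^{p-1}-d^{p-1})$. Also $E\leq C_\delta d^2$. So $E'\leq0$ almost everywhere on the set where $E>C_\delta B^2$, for a suitable $C_\delta$. As $B$ is nondecreasing and $\|u(0)\|_2^{p-1}\leq M_0$, we obtain
\begin{equation}\label{i6}
E+IA^2\leq C_\delta B^2\leq\iota M\quad\mbox{ on }[0,T].
\end{equation}
The last inequality holds for large $M_0$ because $p>3$.

Assume now that $F\geq\beta M$ on an interval $[0,t]$. For small $\delta$ and large $M_0$, \eqref{i3} gives
$$
\tfrac\beta2RB^{p-1}\leq IA'+2Rd^{p-1}\quad\mbox{ on }(0,t).
$$
Multiply by $B$ and integrate. Integration by parts and \eqref{i6} give $\int_0^tIA'B\leq C_\delta B(t)^2\leq M(t)$. By \eqref{i1}, $\int_0^tRd^p\leq M(t)$. Using Young's inequality and $dM=RdB^{p-1}\leq R(d^p+B^p)$, we arrive at
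\begin{equation}\label{i7}
\int_0^t\big(Rd^p+RB^p+dM\big)\leq K_1M(t),\qquad K_1=K_1(p,\beta).
\end{equation}
We fix $\eta=\beta/(2K_1)$. Since $p>3$, for large $M_0$ we also have
$$
C_\delta(d^2+d^3+M)\leq\iota R(d^p+B^p).
$$
Thus the integral of these lower order terms over $(0,t)$ is at most $\iota M(t)$.

\medskip
\noindent{\it Step 3: The inequality $F\geq\beta M$ holds on $[0,T]$.} Let $t$ be as in Step 2. Multiply \eqref{i3} by $A_+\leq(1+\iota)d$ and integrate. By \eqref{i4}, \eqref{i6} and \eqref{i7},
\begin{equation}\label{i8}
\int_0^t\big(A_+F+G/p'\big)\leq\int_0^tRd^p+\iota M(t).
\end{equation}
On the other hand, \eqref{i2} gives $\int_0^tRd^p\leq\int_0^t(A_+-A_-)F+\iota M(t)$. Adding the two inequalities and using $F\geq\beta M$, we get
$$
\int_0^t(A_-M+G)\leq\iota M(t).
$$
So both the backward flow and the dissipation outside $\Omega'$ are negligible. We insert this bound, \eqref{i7} and \eqref{i8} into \eqref{i5}, and use \eqref{i1}:
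$$
F(t)\geq F(0)+4\beta\big(M(t)-M_0\big)-(2\eta K_1+\iota)M(t)\geq(3\beta-\iota)M(t).
$$
For small $\delta$ this gives $F(t)\geq2\beta M(t)$. By continuity, $F\geq\beta M$ on the whole of $[0,T]$.

\medskip
\noindent{\it Step 4: The lifespan.} Now \eqref{i7} holds for all $t\leq T$. The function $Y(t)=M_0+\int_0^tRB^p$ satisfies $Y\leq(1+K_1)M$. Hence
$$
Y'=R^{1-p'}M^{p'}\geq C_\delta^{-1}Y^{p'},\qquad Y(0)=M_0 .
$$
Since $Y(T)$ is finite, $T\leq C_\delta M_0^{1-p'}=C_\delta M_0^{-1/(p-1)}$. \hfill\qed

\section{Proof of Theorem \ref{thm4}}

In $\R^3$ the vertical velocity is $u_3=\mathcal G*\theta$, where
$$
\mathcal G(x)=\frac1{8\pi}\Big(\frac1{|x|}+\frac{x_3^2}{|x|^3}\Big)
$$
is a component of the Oseen tensor. Let $\psi(x)=(1+|x|^2)^{-3/4}$ and denote by $B_r$ the ball of radius $r$ about the origin.

\begin{lemma}\label{ws}
Let $0\leq\theta\in X$, let $u$ be the corresponding velocity and let $\bar u$ be its mean over $B_1$. Put $m=\int\theta\psi$ and $\mathcal D=\int\psi|Du|^2$. Then
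$$
m^2\leq C\mathcal D\quad\mbox{ and }\quad\int_{\R^3}\theta\,|u-\bar u|\,|\nabla\psi|\leq C\mathcal D,
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The field $W={\rm curl}(\psi\,e_3\times x)$ is divergence free and satisfies
$$
W_3=\Big(2-\frac32\,\frac{x_1^2+x_2^2}{1+|x|^2}\Big)\psi\geq\frac\psi2,\qquad\int_{\R^3}\frac{|\nabla W|^2}\psi<\infty .
$$
Hence $m\leq2\int\theta W_3=4\int Du:DW\leq C\mathcal D^{1/2}$.

Since $\Delta u=2\dv Du$, the gradient $\nabla u$ is obtained from $Du$ by Riesz transforms. Theorem \ref{a2} gives $\int\psi|\nabla u|^2\leq C\mathcal D$. Let $r=2^j$, $j\geq0$, and let $\zeta_r$ be a standard cut-off function, equal to $1$ on $B_r$ and supported in $B_{2r}$. Then $\|\nabla u\|_{L^2(B_{2r})}\leq Cr^{3/4}\mathcal D^{1/2}$. By Poincar\'e's inequality, the means of $u$ over $B_r$ and $B_{2r}$ differ by at most $Cr^{1/4}\mathcal D^{1/2}$. Summing over the smaller dyadic radii, we obtain
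\begin{equation}\label{w1}
\big\|\nabla\big(\zeta_r(u-\bar u)\big)\big\|_2\leq Cr^{3/4}\mathcal D^{1/2}.
\end{equation}

Next, let $v=\mathcal G*(\theta\mathbf 1_{B_{4r}})$. On $B_{2r}$ we have
$$
|\nabla(u_3-v)|\leq C\int_{|y|>4r}\frac{\theta(y)}{|y|^2}\,dy\leq Cr^{-1/2}m .
$$
The mean of $v$ over $B_{2r}$ is at most $Cr^{-1}\int_{B_{4r}}\theta\leq Cr^{1/2}m$. These two bounds and Poincar\'e's inequality give $\|\nabla(\zeta_rv)\|_2\leq Cr\mathcal D^{1/2}$. Let $P_r$ be the norm of $\theta\mathbf 1_{B_r}$ in $\dot H^{-1}(\R^3)$. As $\theta\geq0$ and $\mathcal G\geq1/(8\pi|x|)$,
$$
P_r^2=\int_{B_r}\!\int_{B_r}\frac{\theta(x)\theta(y)}{4\pi|x-y|}\,dx\,dy\leq2\int_{B_r}\theta v\leq2P_r\|\nabla(\zeta_rv)\|_2 .
$$
Thus $P_r\leq Cr\mathcal D^{1/2}$. Together with \eqref{w1} this yields $\int_{B_r}\theta|u-\bar u|\leq Cr^{7/4}\mathcal D$. Finally, $|\nabla\psi|\leq C\sum_r r^{-5/2}\mathbf 1_{B_r}$, and the dyadic series $\sum_rr^{-3/4}$ converges.
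\end{proof}

\noindent{\bf Proof of Theorem \ref{thm4} completed.} For $L\geq1$ let $\xi(t)$ solve
$$
\xi'(t)=\frac1{|B_L|}\int_{B_L}u(\xi(t)+y,t)\,dy,\qquad\xi(0)=0,
$$
on $[0,T)$. Put $\psi_L=\psi((x-\xi(t))/L)$ and $m_L(t)=\int\theta\psi_L$. Then
$$
m_L'=2\int\psi_L|Du|^2+\int\theta\,(u-\xi')\cdot\nabla\psi_L+\int\theta\Delta\psi_L .
$$
We apply Lemma \ref{ws} to the temperature $L^2\theta(\xi+Ly,t)$, whose velocity is $u(\xi+Ly,t)$. For this pair $m=m_L/L$ and $\bar u=\xi'$. The first term above equals $2L\mathcal D$, and the second is at least $-C\mathcal D$. Also $|\Delta\psi|\leq C\psi$. Hence, for all large $L$,
$$
m_L'\geq\frac{c_1}L\,m_L^2-\frac{c_2}{L^2}\,m_L,
$$
with absolute constants $c_1,c_2>0$. As $L\to\infty$ we have $m_L(0)\to M(0)>0$. So we can fix a large $L$ with $m_L(0)>2c_2/(c_1L)$. Then $m_L$ increases and $m_L'\geq c_1m_L^2/(2L)$ on $(0,T)$. This implies $T<\infty$, and Lemma \ref{cont} gives $M(t)\to\infty$. \hfill\qed

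\appendix
\section{Some results for the Stokes system}

The first two statements are the global and the local $L^q$ estimates for the Stokes system. See \cite{ADN,SS,AACG} for the slip condition and \cite[Chapter IV]{G} for the other cases.

\begin{theorem}\label{stokes}
Let $1<q<\infty$. In a container, the solution of \eqref{form} satisfies $\|u\|_{W^{2,q}}\leq C\|\theta\|_q$. In $\R^3$ one has $\|\nabla^2u\|_q\leq C\|\theta\|_q$ and $|\nabla u|\leq C|x|^{-2}*|\theta|$.
\end{theorem}

\begin{theorem}\label{reg}
Let $\mathcal T$ and $\mathcal T'$ be the images of $(0,3)\times\Sigma$ and $(1,2)\times\Sigma$ under a smooth diffeomorphism, and let $0\leq\alpha\leq1$. Assume that $w\in H^1(\mathcal T)$ is a weak solution of $-\Delta w+\nabla\pi=\mathsf f$, $\dv w=0$, with $w\cdot n=0$ and $(2Dw\,n)_{\rm tan}+\alpha w=\mathsf k$ on the lateral boundary. Then
$$
\|w\|_{W^{1,\infty}(\mathcal T')}\leq C\big(\|w\|_{H^1(\mathcal T)}+\|\mathsf f\|_\infty+\|\mathsf k\|_{C^1}\big),
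$$
where $C$ depends only on bounds for finitely many derivatives of the diffeomorphism and of its inverse.
\end{theorem}

\begin{theorem}\label{bog}{\rm (Bogovskii, see \cite[Section III.3]{G})}
On a bounded Lipschitz domain, and for $1<q<\infty$, the divergence has a bounded linear right inverse from the $L^q$ functions of mean zero into $W^{1,q}_0$.
\end{theorem}

The Piola transform carries this operator to any $C^2$ diffeomorphic image of the domain, with a bound that depends only on the $C^2$ norms of the diffeomorphism and of its inverse. In dimension one it is the primitive.

\begin{theorem}\label{a2}{\rm (See \cite[Chapter V]{S})}
The Riesz transforms are bounded on $L^2(\R^3,\psi\,dx)$ for every Muckenhoupt weight $\psi\in A_2$. This includes $\psi=(1+|x|^2)^{-3/4}$.
\end{theorem}

\begin{theorem}\label{local}
For $0\leq\theta_0\in X$, system \eqref{sys} has a unique maximal solution $\theta\in C([0,T);X)$. It is nonnegative, and it is smooth for $t>0$. If $T<\infty$, then $\|\theta(t)\|_X\to\infty$ as $t\to T$.
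\end{theorem}

\begin{proof}
By Theorem \ref{stokes} and the Oseen representation, $\|u\|_{C^1}+\|\nabla u\|_2\leq C\|\theta\|_X$. Hence $\Phi$ is a bounded quadratic map of $\theta\in X$ into $X$. The equation
$$
\theta(t)=e^{t\Delta}\theta_0+\int_0^te^{(t-s)\Delta}(\Phi-u\cdot\nabla\theta)(s)\,ds,
$$
with the Neumann heat semigroup in a container, is solved by contraction in the norm $\sup_t(\|\theta\|_X+\sqrt t\,\|\nabla\theta\|_X)$. The time of existence depends only on $\|\theta_0\|_X$. The remaining assertions follow from parabolic regularity and the maximum principle.
\end{proof}

\end{document}
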